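\documentclass{article}

\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Qbar}{\overline{\Q}}
\newcommand{\Ocal}{\mathcal{O}}
\newcommand{\Acal}{\mathcal{A}}
\newcommand{\Tcal}{\mathcal{T}}
\newcommand{\Ucal}{\mathcal{U}}
\newcommand{\mfr}{\mathfrak{m}}
\newcommand{\JR}{\mathrm{JR}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Norm}{Norm}

\begin{document}

\title{The Julia Robinson number of a tower of nested square roots}
\author{Claude}
\date{Autonomous unpublished manuscript}

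\maketitle

\begin{abstract}
Let $\nu\ge2$ be an integer and let $K$ be the field generated by $\sqrt\nu$, $\sqrt{\nu+\sqrt\nu}$, and so on. Castillo, Vidaux and Videla showed that, for certain $\nu$, the Julia Robinson number of $\Ocal_K$ is finite and is either greater than $4$ or not a minimum. We compute it for every $\nu$: it is $\lceil\alpha\rceil+\alpha$, where $\alpha=(1+\sqrt{1+4\nu})/2$, and it is a minimum. We also compute it when the tower starts from another integer. For the decreasing towers it is never a minimum.
\end{abstract}

MSC 2020: Primary: 11R04, 11R80, 37P05. Secondary: 11S15, 11U10.

Keywords: Julia Robinson number, totally real towers, integers of bounded house, iterates of quadratic polynomials

\section{Introduction}

Let $K$ be a field of totally real algebraic numbers and $\Ocal_K$ its ring of integers. Her work on decision problems led Julia Robinson \cite{Rob62} to the set
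$$
A(\Ocal_K)=\{t\in\R\colon \textrm{infinitely many $\beta\in\Ocal_K$ have all their conjugates in $(0,t)$}\}.
$$
The infimum of this set is the $\JR$ number of $\Ocal_K$. It is at least $4$, by a theorem of Kronecker, and she asked whether it is a minimum whenever it is finite. The first values strictly between $4$ and $+\infty$ were found by Gillibert and Ranieri \cite{GR19}. Recently Okazaki \cite{Oka} answered her question in the negative, and showed that every real number $\ge4$ is a $\JR$ number. His fields are built inductively by imposing splitting conditions on primes.

This paper is about the explicit fields that Vidaux and Videla \cite{VV15} introduced to study the question. Fix an integer $\nu\ge2$, let $\alpha=(1+\sqrt{1+4\nu})/2$, and let $x_0\ne\alpha$ be an integer with $0\le x_0<\nu^2-\nu$. Put
$$
x_{n+1}=\sqrt{\nu+x_n},\qquad K_n=\Q(x_n),\qquad K=\bigcup_nK_n .
$$
The field $K$ is totally real. We denote its ring of integers by $\Ocal^{\nu,x_0}$, or by $\Ocal^\nu$ when $x_0=0$.

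In \cite{VV15} the $\JR$ number of the subring $\bigcup_n\Z[x_n]$ is computed for a large family of pairs $(\nu,x_0)$. For the full ring much less is known. Castillo, Vidaux and Videla \cite{CVV20} considered $\nu=2^{2m}\mu$, with $m\ge1$ and with $\mu\ge3$ odd and a non-residue modulo every Fermat prime greater than $3$. They proved that the $\JR$ number of $\Ocal^\nu$ either lies strictly between $4$ and $+\infty$, or equals $4$ without being a minimum. Vidaux and Videla \cite{VV26} extended this alternative to all pairs with $\nu\ge3$ for which the tower grows at each step, and left the exact value as an open problem. We determine it.

\begin{theorem}\label{main0}
For every integer $\nu\ge2$ we have $A(\Ocal^\nu)=[\lceil\alpha\rceil+\alpha,+\infty)$.
\end{theorem}

This is the case $x_0=0$ of our main result.

\begin{theorem}\label{main}
For all $\nu$ and $x_0$ as above, we have
$$
A(\Ocal^{\nu,x_0})=
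\begin{cases}
[\lceil\alpha\rceil+\alpha,+\infty)&\textrm{if }x_0<\alpha,\\
(\lfloor\alpha\rfloor+1+\alpha,+\infty)&\textrm{if }x_0>\alpha.
\end{cases}
$$
\end{theorem}

So every decreasing tower is an explicit counterexample to Robinson's question. In particular, the $\JR$ number of $\Ocal^{4,3}$, which is asked for at the end of the introduction of \cite{VV26}, is $(7+\sqrt{17})/2$ and is not a minimum.

The values are those found in \cite{VV15} for the subring, and what is new is the lower bound. The difficulty is that no description of $\Ocal^{\nu,x_0}$ is known. Even in the most favourable cases, Castillo \cite{Cas18} showed that it equals $\bigcup_n\Z[x_n]$ exactly when all terms of a certain doubly exponential sequence are square-free. We avoid this problem by describing only the integers of bounded house (the house is the largest absolute value of a conjugate).

\begin{theorem}\label{loxton}
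Let $\nu\ge3$. For every $t>0$ there is an $m$ such that all elements of $\Ocal^{\nu,x_0}$ of house at most $t$ lie in $\Ocal_{K_m}[x_{m+1},x_{m+2},\dots]$.
\end{theorem}

\begin{theorem}\label{short}
Let $\nu\ge3$ and let $I$ be a closed interval of length $2\alpha+1$. With finitely many exceptions, an element of $\Ocal^{\nu,x_0}$ whose conjugates all lie in $I$ has the form $c\pm x_n$ with $c\in\Z$.
\end{theorem}

Theorem \ref{loxton} plays for these towers the role that Loxton's theorem \cite{Lox72} plays for cyclotomic fields.

\section{Sketch of proof}\label{sec sketch}

If $\nu=2$, then $x_0\in\{0,1\}$ and the numbers $2+x_n$ have their conjugates in $(0,4)$, so Theorem \ref{main} follows from Kronecker's theorem. From now on we assume $\nu\ge3$, so that $\alpha>2.302$ and $\sqrt{\nu-\alpha}>0.834$.

Let $f(X)=X^2-\nu$ and let $f^j$ be its $j$-th iterate. We have
$$
f^2(X)-X=(X^2-X-\nu)(X^2+X+1-\nu).
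$$
If $f^2(x_0)=x_0$, then $x_1=x_0+1$ is an integer that is not fixed by $f^2$, and we may start the tower from $x_1$. So we also assume $f^2(x_0)\ne x_0$.

All the theorems are deduced, in Section \ref{sec short}, from the following proposition.

\begin{proposition}\label{key}
Let $S$ be an infinite set of indices, and let $\beta_n\in\Ocal_{K_n}$, for $n\in S$, have bounded house. There is a $d$ such that, for every $j$, there are infinitely many $n\in S$ for which $\beta_n=P(x_n)$ with $P\in\Ocal_{K_{n-j}}[X]$ of degree at most $d$.
\end{proposition}

In Section \ref{sec conductor} we show that $\Z[x_n]$ is nearly maximal at $2$. It follows that averaging over conjugates preserves integrality, up to a fixed power of $2$. A non-zero integer has mean square at least $1$, so the successive averages of an integer of bounded house change only a bounded number of times. Such use of the mean square goes back to Cassels \cite{Cas69}, and such use of normalized traces to Tate \cite{Tate67}.

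In Section \ref{sec limit} we pass to an ultraproduct, where $(x_n)$ becomes a transcendental element $x$ and $(\beta_n)$ an element $\beta$; this is the point of view of globally valued fields \cite{BDHS}. The main step is to apply the averaging argument to $\beta\otimes\beta$, the tensor product being taken over a field of algebraic functions of $x$. This needs a Liouville inequality for such tensor products, which we prove in Section \ref{sec liouville}. In Section \ref{sec proof} we deduce that the conjugates of $\beta$ span a finite-dimensional quadratic space, and then that this space is constant.

We will use the following elementary facts. Let $J$ be the set of complex numbers whose orbit under $f$ is bounded. Call $b$ \emph{precritical} if $f^i(b)=0$ for some $i\ge0$.

\begin{lemma}\label{facts}
\begin{enumerate}
\item The sequence $(x_n)$ is strictly monotone with limit $\alpha$, and $0<x_n<\nu$ for $n\ge1$. The roots of $f^n(X)-x_0$ are real, of absolute value at most $x_n$.
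\item The set $J$ is an infinite compact subset of $[-\alpha,\alpha]$ containing $\alpha$, and $J=-J=f(J)=f^{-1}(J)$. We have $|y|\ge\sqrt{\nu-\alpha}$ on $J$. Orbits outside $J$ tend to infinity.
\item For $a\in\C$, the roots of $f^j(X)-f^j(a)$ have multiplicity at most $2$, and the multiple ones are precritical. As $j$ varies, only finitely many of these roots are precritical.
\item If $y\in J$ and $y'$ is real with $|y'|\le\alpha+0.3$, then $f^j(X)-y'$ has a real root within $0.8^j(2\alpha+1)$ of $y$.
\end{enumerate}
\end{lemma}
\begin{proof}
Item 1 follows by induction. Item 2 is standard, because $f^{-1}([-\alpha,\alpha])\subset[-\alpha,\alpha]$. In particular the orbit of $0$ is infinite. So an orbit passes through $0$ at most once, which gives the first part of item 3. If $f^i(b)=f^{i'}(b')=0$ and $f^j(b)=f^j(b')$ for large $j$, then $f^{j-i}(0)=f^{j-i'}(0)$, so $i=i'$. This gives the second part. For item 4, the maps $y\mapsto\pm\sqrt{\nu+y}$ send $[-\alpha-0.3,\alpha+0.3]$ to itself with derivative less than $0.8$ in absolute value.
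\end{proof}

\section{Conductor of $\Z[x_n]$}\label{sec conductor}

Valuations above a prime $p$ are normalized by $v(p)=1$.

\begin{lemma}\label{val}
Let $p$ be $2$ or a common prime divisor of $\nu$ and $x_0$. There are an integer $e\ge1$ and $a_n\in\Z_p$ such that, for every valuation $v$ of $K$ above $p$ and every $n\ge e$, the element $z_n=x_n-a_n$ satisfies $0<v(z_n)<2^{e-n}$.
\end{lemma}
\begin{proof}
The map $f^2$ is a contraction of $x_0+p\Z_p$. Let $a_0$ be its fixed point and $a_n=f^n(a_0)$, so that $f(a_n)=a_{n-1}$. Since $a_0\ne x_0$, the number $e=v(z_0)$ is a positive integer. We have $z_{n-1}=z_n(z_n+2a_n)$ and $v(2a_n)\ge1$. Hence $v(z_n)>0$ for all $n$. Moreover $v(z_{n-1})=2v(z_n)$ if $v(z_n)<1$, and $v(z_{n-1})\ge v(z_n)+1$ otherwise. So $v(z_e)<1$, and from there on $v(z_n)$ is halved at each step.
\end{proof}

Take $p=2$. For $n\ge e$, every prime of $K_n$ above $2$ has ramification index greater than $2^{n-e}$. Thus $K$ has at most $2^e$ valuations above $2$, and
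\begin{equation}\label{degree}
[K_n:\Q]\ge2^{n-e},\qquad\textrm{hence}\qquad [K_n:K_{n-1}]=2\textrm{ for all large }n.
\end{equation}
This is a known case of eventual stability, see \cite{JL17}. The first step of the next proof shows that the tower is deeply ramified at $2$; for general results of this kind see \cite{BP26}.

\begin{proposition}\label{conductor}
There is a $c$ such that $2^c\Ocal_{K_n}\subset\Z_{(2)}[x_n]$ for all $n$.
\end{proposition}
\begin{proof}
Fix a valuation $v$ of $K$ above $2$. Let $\hat K_n$ be the completion of $K_n$, $\hat\Ocal_n$ its valuation ring, and $\delta_n$ the valuation of its different over $\Q_2$. The conductor of $\Z[x_n]$ divides the quotient of $(f^n)'(x_n)$ by the different. So it is enough to bound $v((f^n)'(x_n))-\delta_n$ from above. For the facts on the different, see \cite[Ch. III]{Ser79}.

We first show that the non-decreasing sequence $(\delta_n)$ is unbounded. Suppose not, and let $n=m+e$ with $m$ large. There is a $\theta\in\hat\Ocal_n$ whose trace to $\hat K_m$ satisfies $v(\Tr\theta)\le\delta_n-\delta_m$. Two roots $u,u'$ of $f^e(X)-x_m$ satisfy $(u-u')^{2^e}\equiv0\pmod2$. Therefore $z'=\Tr(\theta z_n)/\Tr\theta$ satisfies
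$$
v(z'-z_n)\ge2^{-e}-(\delta_n-\delta_m)>v(z_n).
$$
So $0<v(z')<2^{-m}$. This is impossible, since $z'\in\hat K_m$ and $[\hat K_m:\Q_2]\le2^m$.

Now fix $m\ge e$ with $\delta_m>e+1$. Let $\pi$ be a uniformizer of $\hat K_m$ and $E$ the ramification index. Write $z_m=\sum_{i<E}c_i\pi^i$ with the $c_i$ integers of the maximal unramified subfield. The integer $w=Ev(z_m)$ satisfies $0<w<\min(E,2^e)$, and $c_w$ is a unit. The non-zero terms of $\sum ic_i\pi^{i-1}$ have distinct valuations, so this sum has valuation at most $v(w)+(w-1)/E<\delta_m$. The module of differentials $\Omega_m$ of $\hat\Ocal_m$ over $\Z_2$ is generated by $d\pi$, and its annihilator is the different. Hence $dx_m=dz_m\ne0$ in $\Omega_m$.

For $n\ge m$, the map $\hat\Ocal_n\otimes\Omega_m\to\Omega_n$ is injective, as one sees by comparing lengths and using the transitivity of the different. So $dx_m=(f^{n-m})'(x_n)\,dx_n$ is non-zero in $\Omega_n$, and $v((f^{n-m})'(x_n))<\delta_n$. By the chain rule,
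$$
v((f^n)'(x_n))-\delta_n<v((f^m)'(x_m))=v(2^mx_1\cdots x_m).\qedhere
$$
\end{proof}

Put $\Ocal'_n=\Ocal_{K_n}\cap\Z_{(2)}[x_n]$. When $[K_n:K_{n-1}]=2$, half the trace maps $\Z_{(2)}[x_n]$ to $\Z_{(2)}[x_{n-1}]$, so it maps $\Ocal'_n$ to $\Ocal'_{n-1}$.

\section{The limit of the tower}\label{sec limit}

Fix a non-principal ultrafilter $\Ucal$ on the set of indices $n$, and let $\F$ be the ultrapower of the field of all totally real numbers. It is a formally real field. Let $F_j\subset\F$ be the ultraproduct of the fields $K_{n-j}$, let $x\in F_0$ be the class of $(x_n)$, and let $y_j=f^j(x)\in F_j$. The constant sequences embed $K$ in every $F_j$, and $K$ is the algebraic closure of $\Q$ in $F_0$. The element $x$ is transcendental. By \eqref{degree}, $F_0=F_j(x)$ has degree $2^j$ over $F_j$.

The polynomial $f^j(X)-y_j$ has $2^j$ roots in $\F$. Let $T_j$ be the set of these roots and $T=\bigcup_jT_j$. For $v\in T$, we call
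$$
T_j(v)=\{u\in T\colon f^j(u)=f^j(v)\}
$$
a \emph{block of depth $j$}. Both $T_j$ and $T_{j+1}\setminus T_j$ are such blocks. For $b\in F_0$ and $u\in T_j$, let $b_u$ be the image of $b$ under the $F_j$-embedding that sends $x$ to $u$; it does not depend on $j$. Put
$$
E_jb=2^{-j}\sum_{u\in T_j}b_u\in F_j .
$$
The field $L=F_0(T)$ is Galois over every $F_j$, say with group $G_j$. This group is transitive on $T_j$, and $\tau(b_u)=b_{\tau u}$ for $\tau\in G_j$ and $u\in T$.

Let $B\subset L$ be the ring of elements represented by a sequence of algebraic integers of bounded house, and let $\|b\|$ be the limit of the houses along $\Ucal$. We have $\|b\|\ge1$ for $b\ne0$, and $B$ is integrally closed in $L$. By \L o\'s's theorem, $G_j$ preserves $B$ and $\|\cdot\|$. Let $R\subset B\cap F_0$ be the subring of elements represented by a sequence of bounded house with $n$-th term in $\Ocal'_n$. By Section \ref{sec conductor},
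$$
\Z[x]\subset R,\qquad 2^c(B\cap F_0)\subset R,\qquad E_jR\subset R .
$$

For $b\in F_j$ we have $y_jb=y_jE_{j+1}b+E_{j+1}(y_jb)$. By induction we get, for all $b\in F_0$,
\begin{equation}\label{expand}
\Pi_j(x)\,b\in\sum_{s\ge0}\Z[x]\,E_j(x^sb),\qquad\textrm{where }\Pi_j(X)=\prod_{i=0}^{j-1}f^i(X).
\end{equation}

\begin{lemma}\label{stable}
For $b\in R$, the sequence $(E_jb)_j$ is eventually constant.
\end{lemma}
\begin{proof}
Consider finitely many non-zero differences $E_jb-E_{j+1}b$. For $\Ucal$-almost all $n$, their $n$-th terms are non-zero integers of $K_n$. They are the projections of the $n$-th term of $b$ on mutually orthogonal subspaces for the form $\Tr(aa')/[K_n:\Q]$. Each has square length at least $1$, by the inequality of arithmetic and geometric means. So there are at most $\|b\|^2$ of them.
\end{proof}

\begin{proposition}\label{regular}
The field $K(x)$ is algebraically closed in $F_0$.
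\end{proposition}
\begin{proof}
Let $z\in F_0$ be algebraic over $\Q(x)$. After multiplying it by a non-zero element of $\Z[x]$, we may assume that $z\in R$ and that its minimal polynomial $h(x,Y)$ lies in $\Z[x][Y]$. Work in an algebraic closure $\bar k$ of $\Qbar(x)$ containing $T$ and the $z_u$. Take a place $u\mapsto\bar u$ of $\bar k$ over $\Qbar$ that is finite at $x$, and let $\gamma$ lie in its inertia group over $\Qbar(x)$.

If $\bar u$ is not precritical, then $\gamma u=u$. If in addition $h(\bar u,Y)$ is separable, then $\gamma z_u=z_u$. By Lemma \ref{facts}(3), there is therefore a finite set $T'\subset T$, containing $x$, such that $\gamma$ fixes $u$ and $z_u$ for all $u\in T\setminus T'$. Note that $\gamma$ permutes $T'$.

Let $s\ge0$. For large $j$ we have $T'\subset T_j$ and, by Lemma \ref{stable} applied to $x^sz$,
$$
\sum_{u\in T_j}u^sz_u=\sum_{u\in T_{j+1}\setminus T_j}u^sz_u .
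$$
Hence $\sum_{u\in T'}u^sz_u$ is fixed by $\gamma$. As this holds for all $s$, a Vandermonde determinant gives $\gamma z_u=z_{\gamma u}$ for $u\in T'$. Taking $u=x$, we get $\gamma z=z$.

So $\Qbar(x,z)/\Qbar(x)$ is unramified at all finite places, and $z\in\Qbar(x)$. Finally $\Qbar(x)\cap F_0=K(x)$, because $F_0$ and $\Qbar$ are linearly disjoint over $K$.
\end{proof}

Put $k=K(T)$. By Proposition \ref{regular}, $k$ is algebraically closed in $L=F_0k$. Since $x$ has degree $2^j$ over both $K(y_j)$ and $F_j$, we have $k\cap F_j=K(y_j)$. So $k$ and $F_j$ are linearly disjoint over $K(y_j)$, and restriction identifies $G_j$ with $\Gal(k/K(y_j))$.

Let $D$ be the integral closure of $\Q[x]$ in $k$. It is also the integral closure of $K[y_j]$, so it is stable under $G_j$ and $D\cap F_j=K[y_j]$. It is a directed union of Dedekind domains, and its localizations at maximal ideals are valuation rings of rank one. Every element of $D$ has a positive integer multiple that is integral over $\Z[x]$, so $D\subset B_\Q=B\otimes\Q$.

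\section{A Liouville inequality for tensor products}\label{sec liouville}

A sequence $(\sigma_n)$ of automorphisms of $\Qbar$ defines a ring homomorphism $B\to\R$: apply $\sigma_n$ to the $n$-th term and take the limit along $\Ucal$. Let $\Sigma$ be the closure of the set of these homomorphisms for pointwise convergence. It is compact, and $\|b\|=\max_{\omega\in\Sigma}|\omega(b)|$. Note that $\|y_j\|\le\alpha$ for all $j$.

For $r\ge1$, let $B_r$ be the $r$-th tensor power of $B_\Q$ over $D$, and let $B_r^\circ$ be the image in $B_r$ of the $r$-th tensor power of $B$ over $\Z$. Torsion-free $D$-modules are flat, so $B_r$ embeds in the $r$-th tensor power of $L$ over $k$. The latter is a domain, since $k$ is algebraically closed in $L$. Each tuple $(\omega_1,\dots,\omega_r)\in\Sigma^r$ whose members agree on $D$ defines a homomorphism $B_r\to\R$. For $\Theta\in B_r$, let $\|\Theta\|$ be the maximum of the absolute values of its images under these homomorphisms.

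\begin{proposition}\label{liouville}
Let $\Theta\in B_r$ be non-zero, and suppose that $q(x)\Theta\in B_r^\circ$ for some primitive polynomial $q\in\Z[X]$. Then $\|\Theta\|\ge1$.
\end{proposition}

The proof uses small linear forms that specialize $x$. Fix $a_1=x,a_2,\dots,a_s\in B$ and let $\Acal=\Z[a_1,\dots,a_s]$. Let $W_m$ be the group spanned by the monomials in the $a_i$ of degree at most $m$. It is free of rank at most $(m+1)^s$. The seminorm $\|w\|=\max_{\omega\in\Sigma}|\omega(w)|$ on $W_m\otimes_\Z\R$ is at least $1$ on $W_m\setminus\{0\}$, so it is a norm by Minkowski's theorem. Given $m$, define $l$, $\xi$ and $g$ by
$$
m^{s+3}\le2^l<2m^{s+3},\qquad \xi=x_l,\qquad g=[K_l:\Q].
$$
By \eqref{degree}, $g\ge2^{-e}m^{s+3}$. We call an additive map $\lambda\colon W_m\to\Z[\xi]$ \emph{$C$-good} if
\begin{enumerate}
\item[(a)] $\lambda(xw)=\xi\lambda(w)$ for all $w\in W_{m-1}$, and
\item[(b)] for each embedding $\sigma\colon K_l\to\R$, the linear form $\sigma\circ\lambda$ on $W_m\otimes\R$ has norm at most $m^C$.
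\end{enumerate}

\begin{lemma}\label{forms}
There is a $C$ such that the following holds for all large $m$. If $\phi\colon\Acal\to\C$ is a ring homomorphism with $\phi(x)=\xi$, then its restriction to $W_m$ is a $\C$-linear combination of $C$-good maps.
\end{lemma}
\begin{proof}
The common kernel of the $C$-good maps in $W_m\otimes\C$ is defined over $K_l$. So, given $w^*\in W_m\otimes K_l$ with $\phi(w^*)\ne0$, it is enough to find a $C$-good $\lambda$ with $\lambda(w^*)\ne0$. Implied constants below depend only on $\nu$, $x_0$ and the $a_i$.

Let $\Gamma=W_{m+2^l}$ and let $\Gamma^*$ be the dual lattice. By Banaszczyk's transference theorem \cite{Ban93} and John's theorem, in a normed space of dimension $N$ the product of the first minimum of a lattice and the last minimum of its dual is at most $N^{3/2}$. Hence $\Gamma^*\otimes\Q$ is spanned by elements of $\Gamma^*$ of norm $m^{O(1)}$.

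Put $Q=f^l-x_0$ and
$$
\Delta(X,Y)=\frac{Q(X)-Q(Y)}{X-Y}=\prod_{i=0}^{l-1}\bigl(f^i(X)+f^i(Y)\bigr).
$$
For $\ell\in\Gamma^*\otimes\Q$ and $w\in W_m$, apply $\ell$ to the coefficients of $w\Delta(x,Y)\in\Gamma[Y]$ and then put $Y=\xi$. Call the result $\tilde\ell(w)\in K_l$. It lies in $\Z[\xi]$ if $\ell\in\Gamma^*$. We have
$$
\tilde\ell(xw)-\xi\tilde\ell(w)=\ell(wQ(x))\qquad\textrm{for }w\in W_{m-1}.
$$
Moreover $|\Delta(\omega(x),\sigma\xi)|\le(2\nu)^l=m^{O(1)}$ for all $\omega$ and $\sigma$, so $\|\sigma\circ\tilde\ell\|\le m^{O(1)}\|\ell\|$.

The $\Q$-linear map $\ell\mapsto\tilde\ell(w^*)$ is onto $K_l$. Indeed, let $\rho\colon\C\to K_l$ be any $K_l$-linear map, and take $\ell=\Tr_{K_l/\Q}\circ\rho\circ\phi$. Since $\Delta(\sigma\xi,\xi)=0$ when $\sigma\xi\ne\xi$, we get $\tilde\ell(w^*)=Q'(\xi)\rho(\phi(w^*))$, and $Q'(\xi)\ne0$.

So there are $\ell_1,\dots,\ell_g\in\Gamma^*$ of norm $m^{O(1)}$ such that the $\tilde\ell_i(w^*)$ are linearly independent over $\Q$. If $w$ is a monomial of degree at most $m$, then $\|wQ(x)\|\le\exp(O(m))$. Hence the $2^g$ sums of subsets of the $\ell_i$ have at most $\exp(O(m^{s+1}))<2^g$ different restrictions to $Q(x)W_m$. Let $\ell$ be the difference of two such sums with the same restriction. Then $\lambda=\tilde\ell$ is as required.
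\end{proof}

\begin{proof}[Proof of Proposition \ref{liouville}]
Suppose that $\|\Theta\|<1$. Let $\Tcal$ be the $r$-th tensor power of $B$ over $\Z$, and write $b^{(i)}$ for $b\in B$ placed in the $i$-th factor. Elements of $\Tcal_\Q$ define continuous functions on $\Sigma^r$. Let $\mathcal I\subset\Tcal_\Q$ be the ideal generated by the $x^{(i)}-x^{(1)}$. We first reduce to the case of $\Phi\in\Tcal_\Q$ and $\Psi\in\Tcal$ such that
\begin{equation}\label{reduced}
q(x^{(1)})\Phi-\Psi\in\mathcal I,\qquad \max_{\Sigma^r}|\Phi|<1,\qquad \Phi\textrm{ has non-zero image in }B_r .
\end{equation}

Start with lifts $\Phi\in\Tcal_\Q$ of $\Theta$ and $\Psi\in\Tcal$ of $q(x)\Theta$. There is a finite set $Z\subset D$ of elements integral over $\Z[x]$ with two properties. First, $q(x^{(1)})\Phi-\Psi$ lies in the ideal generated by the $z^{(i)}-z^{(1)}$ with $z\in Z$. Second, by compactness, $|\Phi|<1$ on the compact set of tuples that agree on $Z$. Let $h_z(x,Y)\in\Z[x][Y]$ be the minimal polynomial of $z$, and put
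$$
H_z(X,Y,Y')=\frac{h_z(X,Y)-h_z(X,Y')}{Y-Y'},\qquad
\epsilon=\prod_{z\in Z}\prod_{i=2}^rH_z(x^{(1)},z^{(i)},z^{(1)})\in\Tcal .
$$
Then $\epsilon\cdot(z^{(i)}-z^{(1)})\in\mathcal I$ for all $z\in Z$ and all $i$. In particular $\epsilon$ vanishes on the tuples that agree on $x$ but not on $Z$. The image of $\epsilon$ in $B_r$ is non-zero, because the $h_z$ are separable. Replace $(\Phi,\Psi,q)$ by $(\epsilon\Phi^h,\epsilon\Psi^h,q^h)$ with $h$ large. Then the first and third conditions of \eqref{reduced} hold, and $|\Phi|<1$ on all tuples that agree on $x$. The function
$$
1-\frac1{4r\nu^2}\sum_i(x^{(i)}-x^{(1)})^2
$$
takes values in $[0,1]$, equals $1$ only on those tuples, and is congruent to $1$ modulo $\mathcal I$. Multiplying $\Phi$ by a large power of it, we obtain \eqref{reduced}.

Let $N\ge1$ be an integer with $N\Phi\in\Tcal$. Choose $\Acal$ such that $N\Phi$ and $\Psi$ lie in $\Acal^{\otimes r}$, and such that the first condition of \eqref{reduced} holds already in $\Acal^{\otimes r}_\Q$. Let $h$ be a large integer and $m=C_0h$, where $C_0$ is a fixed integer large enough for the following to hold. The elements $N^h\Phi^h$ and $\Psi^h$ lie in $W_m^{\otimes r}$, the elements $(x^{(1)})^iN^h\Phi^h$ with $i\le h\deg q$ lie in $W_{m-1}^{\otimes r}$, and
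$$
q(x^{(1)})^h\Phi^h-\Psi^h\in\sum_i(x^{(i)}-x^{(1)})\,W_{m-1}^{\otimes r}\otimes\Q .
$$
Let $\lambda_1,\dots,\lambda_r$ be $C$-good maps and put $\gamma=(\lambda_1\otimes\dots\otimes\lambda_r)(\Phi^h)\in K_l$. By (b), applied to one factor at a time, the house of $\gamma$ is at most $m^{Cr}\max|\Phi|^h\le1/2$. By (a), both $N^h\gamma$ and $q(\xi)^h\gamma$ lie in $\Z[\xi]$.

Since $q$ is primitive, $\Z[X]/(p,q^h)$ has at most $p^{h\deg q}$ elements for each prime $p$. So the ideal $(N^h,q(\xi)^h)$ has index at most $N^{h^2\deg q}$ in $\Z[\xi]$. Multiplication by $\gamma$ maps this ideal into $\Z[\xi]$. If $\gamma\ne0$, we get
$$
N^{-h^2\deg q}\le|\Norm_{K_l/\Q}\gamma|\le2^{-g},
$$
which is false for large $h$. Hence $\gamma=0$. By Lemma \ref{forms}, it follows that $(\phi_1\otimes\dots\otimes\phi_r)(\Phi)=0$ for all homomorphisms $\phi_i\colon\Acal\to\C$ with $\phi_i(x)=x_l$.

On the other hand, the image of $\Acal_\Q^{\otimes r}$ in $B_r$ is a finitely generated domain over $\Q[x]$ in which $\Phi$ is non-zero. So all but finitely many homomorphisms $\Q[x]\to\C$ extend to it without killing $\Phi$ \cite[Prop. 5.23]{AM69}. The $x_l$ are distinct and $l$ tends to infinity with $h$, so we have a contradiction.
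\end{proof}

\section{Proof of Proposition \ref{key}}\label{sec proof}

Fix a non-zero $\beta\in R$. We will show that $\beta$ is a polynomial in $x$ with coefficients in $F_\infty=\bigcap_jF_j$. For $v\in T$, put
$$
\kappa_{j,v}=2^{-j}\sum_{u\in T_j(v)}\beta_u\otimes\beta_u\in B_2 .
$$

\begin{lemma}\label{kernel}
There are $j_0$ and $\kappa$ such that $\kappa_{j,v}=\kappa$ for all $j\ge j_0$ and all $v\in T$.
\end{lemma}
\begin{proof}
Put $\delta_{j,v}=\kappa_{j,v}-\kappa_{j+1,v}$. Fix $i$, and let $M$ be the set of $j<i$ with $\delta_{j,x}\ne0$. The group $G_i$ acts diagonally on $B_2$ and is transitive on $T_i$. So, for $j<i$ and $v\in T_i$, we have $\delta_{j,v}\ne0$ if and only if $j\in M$. It is therefore enough to show that $|M|\le\|\beta\|^4$: the lemma then follows from $\kappa_{i,v}=\kappa_{i,x}$ for $v\in T_i$. We may assume that $M$ is not empty. Let
$$
\Theta=\prod_{j\in M}\prod_{v\in T_i}\delta_{j,v}\ne0 .
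$$

The monic polynomial $q(x)=\prod_{s=1}^i(y_i-f^s(0))$ lies in $F_i$ and is divisible by $\Pi_i(x)$ in $\Z[x]$. By \eqref{expand}, we can write $q(x)\beta=\sum_sb_sx^s$ with $b_s\in R\cap F_i$. For $j\le i$ and $v\in T_i$, this gives
$$
q(x)^2\kappa_{j,v}=\sum_{s,s'}\Bigl(2^{-j}\sum_{u\in T_j(v)}u^{s+s'}\Bigr)\,b_s\otimes b_{s'} .
$$
The coefficients in brackets lie in $\Z[f^j(v)]$, because the average of an integer polynomial at $X$ and $-X$ is an integer polynomial in $f(X)$. So $\Theta$ multiplied by a power of $q(x)$ lies in $B_2^\circ$, and Proposition \ref{liouville} gives $\|\Theta\|\ge1$.

Now evaluate at a pair $(\omega_1,\omega_2)$ that agrees on $D$. The functions $v\mapsto\delta_{j,v}$ on $T_i$ become mutually orthogonal components of the real function $v\mapsto\omega_1(\beta_v)\omega_2(\beta_v)$. Hence
$$
\sum_{j\in M}2^{-i}\sum_{v\in T_i}\delta_{j,v}^2\le\|\beta\|^4 .
$$
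By the inequality of arithmetic and geometric means, $\|\Theta\|^2\le(\|\beta\|^4/|M|)^{2^i|M|}$. So $|M|\le\|\beta\|^4$.
\end{proof}

Let $U\subset L$ be the $k$-span of the $\beta_u$, for $u\in T$. If $\ell$ is a $k$-linear form on $U$ and $T'$ is a block of depth at least $j_0$, then
$$
(\ell\otimes\ell)(\kappa)=|T'|^{-1}\sum_{u\in T'}\ell(\beta_u)^2 .
$$
Since $k$ is formally real, a form that kills the $\beta_u$ with $u\in T'$ kills all the $\beta_u$. So $U$ has finite dimension $r$, and $\kappa$ is an anisotropic form on the dual of $U$. Let $\langle\cdot,\cdot\rangle$ be the dual form on $U$. It is anisotropic, and its matrix in any basis is the inverse of the matrix of $\kappa$. For every block $T'$ of depth at least $j_0$, we have
\begin{equation}\label{frame}
w=|T'|^{-1}\sum_{u\in T'}\langle w,\beta_u\rangle\beta_u\quad\textrm{for }w\in U,
\qquad\qquad
\sum_{u,v\in T'}\langle\beta_u,\beta_v\rangle^2=r|T'|^2 ;
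\end{equation}
the second identity follows from the first by taking the trace. Every $G_j$ preserves $U$ and fixes $\kappa$, so $\langle\tau w,\tau w'\rangle=\tau\langle w,w'\rangle$ for $\tau\in G_j$.

\begin{lemma}\label{nopoles}
For all $u,v\in T$, we have $\langle\beta_u,\beta_v\rangle\in D$.
\end{lemma}
\begin{proof}
Suppose that $\langle\beta_u,\beta_v\rangle\notin D_\mfr$, where $\mfr$ is a maximal ideal of $D$, $u,v\in T_i$ and $i\ge j_0$. Let $a$ be the residue of $x$ modulo $\mfr$. It is an algebraic number.

\emph{No conjugate of $a$ over $\Q$ lies in $J$.} Otherwise, embed $D/\mfr$ in $\C$ so that $a\in J$. The roots of $f^i(X)-f^i(a)$ are then in $J$, so they are real and simple. They therefore generate, over $K$, the residue field of $K(T_i)$ at $\mfr$, and this residue field is formally real. The terms of the second sum in \eqref{frame}, for $T'=T_i$, are squares of elements of $K(T_i)$, by Galois theory. The sum is a constant, so none of these elements has a pole at $\mfr$. This is a contradiction.

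\emph{The pole spreads.} Among the $\beta_u$ with $u\in T_i$, choose a basis $w_1,\dots,w_r$ of the module that they span over the valuation ring $D_\mfr$. The matrix of $\kappa$ in this basis has entries in $D_\mfr$, but its inverse $(\langle w_s,w_{s'}\rangle)$ does not. By Cramer's rule, $g=\det(\langle w_s,w_{s'}\rangle)$ is not in $D_\mfr$. Choose a non-zero $h\in\Z[x]$ with $hg\in D$, and put
$$
[w]=\sum_{\pi\in\mathfrak S_r}\operatorname{sgn}(\pi)\,w_{\pi(1)}\otimes\dots\otimes w_{\pi(r)},\qquad \Theta=h[w]^2 .
$$
Then $\Theta$ is a non-zero element of $B_r^\circ$. For any $j$ and any $\tau\in G_j$, the $\tau w_s$ lie in $B$ and form another basis of $U$. The determinant of the change of basis has square $\tau(g)/g$. Therefore
\begin{equation}\label{spread}
\tau(g)\Theta=hg\,[\tau w]^2\in B_r .
\end{equation}

Let $p_j$ be the monic minimal polynomial of $f^j(a)$ over $K$. By Lemma \ref{facts}(3), $p_j(f^j(X))$ vanishes at $a$ to order at most $2$. So there is an integer $N\ge1$, independent of $j$, such that $1/p_j(y_j)\in g^ND_\mfr$. The group $G_j$ is transitive on the maximal ideals of $D$ that contain $p_j(y_j)$. Checking at each maximal ideal, we find
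$$
\frac1{p_j(y_j)}\in D+\sum_{\tau\in G_j}D\,\tau(g)^N .
$$
By \eqref{spread}, the non-zero element $\Theta_j=\Theta^N/p_j(y_j)$ lies in $B_r$.

Let $q_j\in\Z[X]$ be the primitive minimal polynomial of $f^j(a)$ over $\Q$. By Gauss's lemma $q_j/p_j\in\Ocal_K[X]$, so $q_j(f^j(x))\Theta_j\in B_r^\circ$. The polynomial $q_j\circ f^j$ is primitive, so Proposition \ref{liouville} gives $\|\Theta_j\|\ge1$. But all the conjugates of $f^j(a)$ tend to infinity with $j$, while $\|y_j\|\le\alpha$. So $|\omega(p_j(y_j))|$ tends to infinity uniformly on $\Sigma$, and $\|\Theta_j\|$ tends to $0$. This is a contradiction.
\end{proof}

We need the following theorem of Harder \cite[Ch. VII]{Lam06}. If $K$ is a field of characteristic different from $2$, then a symmetric bilinear form of unit determinant on a free $K[y]$-module of finite rank has, in some basis, a matrix with entries in $K$.

\begin{proposition}\label{poly}
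We have $\beta\in F_\infty[x]$.
\end{proposition}
\begin{proof}
Let $\Lambda=\sum_{u\in T}D\beta_u$. The form takes values in $D$ on $\Lambda$, by Lemma \ref{nopoles}. By \eqref{frame}, the $\beta_u$ in any one block of depth at least $j_0$ generate $\Lambda$.

Fix $j$. We claim that $\Lambda\cap F_j$ generates $\Lambda$ over $D$. For $i\ge j$, the elements $E_i(x^s\beta)$ lie in $\Lambda\cap F_j$, so \eqref{expand} gives
$$
\Pi_i(u)\beta_u\in D\cdot(\Lambda\cap F_j)\qquad\textrm{for all }u\in T_i .
$$
Let $\mfr$ be a maximal ideal of $D$. By Lemma \ref{facts}(3), only finitely many $u\in T$ have precritical residue. So, for large $i$, we have $\Pi_i(u)\notin\mfr$ for all $u$ in the block $T_i\setminus T_{i-1}$. This proves the claim locally at each $\mfr$, hence globally.

Choose a finitely generated $K[y_j]$-submodule of $\Lambda\cap F_j$ that generates $\Lambda$ over $D$. It is free, and by linear disjointness any basis of it is a $D$-basis of $\Lambda$. In such a basis the matrix of the form and the matrix of $\kappa$ are inverse to each other, and both have entries in $D\cap F_j=K[y_j]$. By Harder's theorem, $\Lambda$ has a basis $w_1,\dots,w_r$ in $F_j$ with all $\langle w_s,w_{s'}\rangle$ in $K$. Taking invariants under $G_0$, we get
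$$
\beta\in\Lambda\cap F_0=K[x]w_1\oplus\dots\oplus K[x]w_r .
$$
The form is anisotropic. So, for non-zero $w$ in this module, the degree of $\langle w,w\rangle$ is twice the largest degree of a coordinate of $w$. Hence
$$
Kw_1\oplus\dots\oplus Kw_r=\{w\in\Lambda\cap F_0\colon\langle w,w\rangle\in K\}.
$$
The left side lies in $F_j$ and the right side does not depend on $j$. So the $w_s$ lie in $F_\infty$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{key}]
Choose $\Ucal$ containing $S$, and let $\beta$ be the class of $(\beta_n)$. Since $2^c\beta\in R$, Proposition \ref{poly} shows that $\beta$ is a polynomial in $x$ over $F_\infty$, say of degree at most $d$. Fix $j$, which we may assume large, and write $m=n-j$. For $\Ucal$-almost all $n$ we have $[K_n:K_m]=2^j$ and $\beta_n=P(x_n)$ with $P\in K_m[X]$ of degree at most $d$. It remains to see that $P$ is integral at each valuation $v$ of $\Qbar$, say above $p$.

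Suppose that $p$ is one of the finitely many primes of Lemma \ref{val}. Write $\beta_n=\sum_{i\le d}c_iz_n^i$ with the $c_i$ in the completion of $K_m$. The value group of this completion is $\frac1E\Z$ with $E\le2^m$. As $j$ is large, the numbers $iv(z_n)$ are distinct and lie in $[0,1/E)$. So the non-zero terms $c_iz_n^i$ have distinct valuations. These are all non-negative, and therefore $v(c_i)\ge0$.

For any other $p$, let $N_i$ be the number of distinct roots of $f^i(X)-x_m$ in the residue field. Since $p$ is odd, $N_{i+1}\ge2N_i-1$. If $N_2=1$, then $x_m\equiv-\nu\equiv0$ at $v$, so $p$ divides $\nu$ and $x_0$, which is excluded. Hence $N_j\ge j>d$. The values of $P$ at the roots of $f^j(X)-x_m$ are conjugates of $\beta_n$, so they are integral. By Lagrange interpolation, $P$ is integral at $v$.
\end{proof}

\section{Integers of small house}\label{sec short}

The even function
$$
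\psi(y)=\tfrac12\bigl((\nu+y)^{-1/2}+(\nu-y)^{-1/2}\bigr)
$$
increases with $|y|$. On $[-\alpha,\alpha]$ it is therefore at most $\frac12(1/2.302+1/0.834)<0.82$.

\begin{proof}[Proof of Theorem \ref{loxton}]
By Proposition \ref{key}, for all large $n$, every integer of $K_n$ of house at most $2t$ lies in $\Ocal_{K_{n-1}}[x_n]$. Choose $m$ so that for $n\ge m$ this holds, $[K_n:K_{n-1}]=2$, and every conjugate $y$ of $x_n$ satisfies $|y|\ge0.83$ and $\psi(y)\le0.82$.

Let $\beta\in\Ocal_{K_n}$ have house at most $t$, with $n>m$. Write $\beta=a+bx_n$ with $a,b\in\Ocal_{K_{n-1}}$. Then $a$ has house at most $t$, and
$$
|\sigma b|\le t(\nu+\sigma x_{n-1})^{-1/2}\le2t
$$
for every embedding $\sigma$. So $b=b_0+b_1x_{n-1}$ with $b_0,b_1\in\Ocal_{K_{n-2}}$. Both $|\sigma b_0|$ and $|\sigma(b_1x_{n-1})|$ are at most $t\psi(\sigma x_{n-1})\le0.82\,t$. Hence $b_0$ and $b_1$ have house at most $t$, and we conclude by induction on $n$.
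\end{proof}

\begin{lemma}\label{cheb}
Let $P\in\R[X]$ be monic and non-constant. Then $\max_J|P|\ge\alpha$. If the degree of $P$ is odd and at least $3$, then $\max_J|P|\ge\alpha/0.82$.
\end{lemma}
\begin{proof}
We use induction on the degree. Since $J=-J$, we may replace $P$ by its even or odd part, according to the parity of its degree. The case $P=X$ is clear. If $P$ is even, then $P=P_1\circ f$ and we use $f(J)=J$. Otherwise $P=X\cdot(P_1\circ f)$ with $P_1$ monic and non-constant. With $M=\max_J|P|$, we have $|P_1(y)|\le M(\nu+y)^{-1/2}$ on $J$. So the even and odd parts of $P_1$ are bounded on $J$ by $M\psi\le0.82M$. One of them is monic and non-constant, so $0.82M\ge\alpha$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{short}]
Let $\mu$ be the midpoint of $I$, and suppose that there are infinitely many exceptions. Each $K_n$ contains only finitely many of them. So there are exceptions $\beta_n\in\Ocal_{K_n}\setminus K_{n-1}$ for all $n$ in an infinite set. Let $d$ be given by Proposition \ref{key}. Choose $j$ large, and then $n$ large, with $\beta_n=P(x_n)$, where $P\in\Ocal_{K_{n-j}}[X]$ has degree at most $d$.

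For every embedding $\sigma$ of $K_{n-j}$, we have $|\sigma P-\mu|\le\alpha+\frac12$ at the roots of $f^j(X)-\sigma x_{n-j}$. By Lemma \ref{facts}(4), every point of $J$ is within $0.8^j(2\alpha+1)$ of such a root. As $J$ is infinite, the maximum on $J$ is a norm on polynomials of degree at most $d$, and it controls their derivatives on bounded sets. Since $j$ is large, we obtain $\max_J|\sigma P-\mu|\le\alpha+0.501$. Let $P_0$ and $P_1$ be the even and odd parts of $P$. Then
\begin{equation}\label{both}
|\sigma P_0(y)-\mu|+|\sigma P_1(y)|\le\alpha+0.501\qquad\textrm{for all $\sigma$ and all }y\in J .
\end{equation}

We have $P_1\ne0$, because $\beta_n\notin K_{n-1}$. Its leading coefficient $b$ has house at least $1$. Since $\alpha+0.501<\alpha/0.82<\sqrt2\,\alpha$, Lemma \ref{cheb} shows that $P_1=bX$ and that $b$ has house less than $\sqrt2$. Then $b^2-1$ has house less than $1$, so $b=\pm1$.

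Now \eqref{both} gives $|\sigma P_0-\mu|\le\alpha+0.501-0.834<\alpha$ on $J$. By Lemma \ref{cheb} again, $P_0$ is a constant $c$. Taking $y=\alpha$, we get $|\sigma c-\mu|\le0.501$ for all $\sigma$. The difference of two conjugates of $c$ is thus a totally real integer of house less than $\sqrt2$, so it is $0$ or $\pm1$. It has trace zero, so it is $0$. Hence $c\in\Z$ and $\beta_n=c\pm x_n$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
For large $n$, the extreme conjugates of $x_n$ are $\pm x_n$. So $c\pm x_n$ has all its conjugates in $(0,t)$ if and only if
$$
x_n<c<t-x_n .
$$
If some $c\in\Z$ satisfies this for infinitely many $n$, then $t\in A(\Ocal^{\nu,x_0})$. By Theorem \ref{short}, the converse holds for $t\le2\alpha+1$.

If $x_0<\alpha$, then $x_n$ increases to $\alpha$, and the condition on $c$ is $\alpha\le c\le t-\alpha$. Such a $c$ exists if and only if $t\ge\lceil\alpha\rceil+\alpha$. If $x_0>\alpha$, then $x_n$ decreases to $\alpha$, and the condition is $\alpha<c<t-\alpha$. Such a $c$ exists if and only if $t>\lfloor\alpha\rfloor+1+\alpha$. Both thresholds are at most $2\alpha+1$, so the theorem follows.
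\end{proof}

For example, take $\nu=12$, which is the example treated in \cite{CVV20}. The ring $\Ocal^{12}$ is larger than $\bigcup_n\Z[x_n]$, since it contains $x_1/2=\sqrt3$. We have $\alpha=4$, so $A(\Ocal^{12})=[8,+\infty)$.

Our proofs do not decide whether $\bigcup_n\Z[x_n]$ is ever integrally closed for $\nu\ge3$. They also give no bound for the exceptional set in Theorem \ref{short}, nor for $m$ in Theorem \ref{loxton}.

\begin{question}
Can the integer $m$ of Theorem \ref{loxton} be bounded explicitly in terms of $\nu$, $x_0$ and $t$?
\end{question}

\end{document}
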